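\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{ytableau}
\ytableausetup{centertableaux,boxsize=1.2em}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\symm}{\mathfrak{S}}
\newcommand{\TTT}{\mathcal{T}}
\newcommand{\yy}{\mathbf{y}}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\cDes}{cDes}
\DeclareMathOperator{\SYT}{SYT}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\ct}{ct}

\begin{document}

\title{On cyclic descents and fixed subspaces}
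\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adin, Reiner and Roichman proved that the descent map on the standard Young
tableaux of a skew shape has a cyclic extension, with uniquely determined fiber
sizes, exactly when the shape is not a connected ribbon. Their proof rests on
the nonnegativity of Gromov--Witten invariants, and a later proof by Huang on
an analysis of promotion paths. We give a short proof by linear algebra. Its
only outside ingredient is Young's seminormal form.
\end{abstract}

\maketitle

\section{Introduction}

A permutation $\pi\in\symm_n$ has a \emph{descent} at
$i\in[n-1]:=\{1,\ldots,n-1\}$ if $\pi_i>\pi_{i+1}$. Reading subscripts modulo
$n$ makes $n$ a possible descent too, and gives the \emph{cyclic descent set}
of Cellini~\cite{Cellini}. Rotating the letters of $\pi$ rotates this set.

Now let $\lambda/\mu$ be a skew shape with $n\ge1$ cells, drawn in English
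notation, and let $\SYT(\lambda/\mu)$ be its set of standard Young tableaux.
The \emph{descent set} $\Des(T)$ of such a tableau consists of those
$i\in[n-1]$ for which $i+1$ is strictly south of $i$. For instance,
\[
T=\begin{ytableau}\none&1&3\\2&4&6\\5\end{ytableau}
\qquad\text{has}\qquad \Des(T)=\{1,3,4\}.
\]
Here there is no evident rule for deciding whether $n$ is a descent.
Rhoades~\cite{Rhoades} found one for rectangles, and further shapes were
treated in~\cite{AER,ER}. The general question is whether $\Des$ has a
\emph{cyclic extension} (Definition~\ref{def:ext}), and it was settled by Adin,
Reiner and Roichman. A \emph{connected ribbon} is a connected skew shape with
no $2\times2$ square.

\begin{theorem}[{\cite[Theorem 1.1]{ARR}}]\label{thm:main}
A cyclic extension $(\cDes,p)$ of $\Des$ on $\SYT(\lambda/\mu)$ exists if and
only if $\lambda/\mu$ is not a connected ribbon. For each $J\subseteq[n]$, the
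number $\#\cDes^{-1}(J)$ is the same for all such extensions.
\end{theorem}

The difficulty is existence. The axioms force the numbers $\#\cDes^{-1}(J)$ to
be certain alternating sums, and one must show that these are nonnegative.
In~\cite{ARR} they are expressed through Postnikov's toric Schur
polynomials~\cite{Postnikov}, whose Schur coefficients are Gromov--Witten
invariants. Dobner~\cite{Dobner} recently gave a short proof of cylindric Schur
positivity; it takes the nonnegativity of fusion coefficients as input.
Huang~\cite{Huang} proved existence in a different way, by constructing
$(\cDes,p)$ from promotion and two new rotation operators.

Our strategy is to write down numbers that are visibly nonnegative and
invariant under rotation, and then check that they have the right sums. Let $V$
be the $\symm_n$-module of shape $\lambda/\mu$, and let $X_1,\ldots,X_n$ be the
subspaces fixed by the transpositions $(1,2),\ldots,(n-1,n),(n,1)$,
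respectively. For $J\subseteq[n]$ put
\begin{equation}\label{eq:r}
r(J):=\text{the dimension of the image of }\ \bigcap_{i\notin J}X_i
\ \text{ in }\ V\Big/\sum_{j\in J}X_j .
\end{equation}
Any $n-1$ of the subspaces $X_i$ are coordinate subspaces in a common basis. It
follows, by a short dimension count, that
\[
\#\Des^{-1}(J)-r(J)-r(J\cup\{n\})\qquad(J\subseteq[n-1])
\]
depends only on $\#J$. So only the sets $J=[t]$ need to be examined, and for
them everything is easy to compute. The proof also yields a formula.

\begin{theorem}\label{thm:formula}
Suppose that $\lambda/\mu$ is not a connected ribbon, and let
$\varnothing\subsetneq J\subsetneq[n]$. Every cyclic extension of $\Des$ on
$\SYT(\lambda/\mu)$ satisfies
\[
\#\cDes^{-1}(J)=
\begin{cases}
r(J),&\text{if $\lambda/\mu$ contains a $2\times2$ square;}\\[2pt]
r(J)+\binom{k-2}{\#J-b-1},&\text{otherwise,}
\end{cases}
\]
where $k$ is the number of connected components of $\lambda/\mu$ and $b$ is the
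number of its cells that have a southern neighbor.
\end{theorem}

Section~\ref{sec:basic} contains two counting lemmas, and
Section~\ref{sec:subspaces} studies the numbers $r(J)$. Both theorems are
proved in Section~\ref{sec:proof}. In Section~\ref{sec:perm} we deduce the
second main result of~\cite{ARR}, on permutations. Section~\ref{sec:remarks}
records related work and a question.

\section{Cyclic descents: definition and basic properties}\label{sec:basic}

\subsection{Definition}

For $J\subseteq[n]$, write $J+1$ for the subset of $[n]$ obtained by adding $1$
modulo $n$ to each element. We set $[t]:=\varnothing$ for $t\le0$.

\begin{definition}[{\cite[Definition 2.1]{ARR}}]\label{def:ext}
Given a finite set $\TTT$ and a map $\Des:\TTT\to2^{[n-1]}$, a \emph{cyclic
extension} of $\Des$ consists of a map $\cDes:\TTT\to2^{[n]}$ and a bijection
$p:\TTT\to\TTT$ such that every $T\in\TTT$ satisfies
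\[
\cDes(T)\cap[n-1]=\Des(T),\qquad
\cDes(p(T))=\cDes(T)+1,\qquad
\cDes(T)\ne\varnothing,[n].
\]
\end{definition}

Throughout, $d(J):=\#\Des^{-1}(J)$ for $J\subseteq[n-1]$, and
\[
D(x):=\sum_{t=0}^{n-1}d([t])\,x^t .
\]

\subsection{Fiber sizes}

Call a function $m:2^{[n]}\to\ZZ_{\ge0}$ \emph{admissible} if
\begin{itemize}
\item[(a)] $m(\varnothing)=m([n])=0$;
\item[(b)] $m(J+1)=m(J)$ for all $J\subseteq[n]$;
\item[(c)] $m(J)+m(J\cup\{n\})=d(J)$ for all $J\subseteq[n-1]$.
\end{itemize}
The following reduction is essentially \cite[Lemma 2.2]{ARR}; we include its
proof.

\begin{lemma}\label{lem:fibers}\
\begin{enumerate}
\item[(i)] The admissible functions are exactly the functions
$J\mapsto\#\cDes^{-1}(J)$ arising from cyclic extensions of $\Des$.
\item[(ii)] The numbers $d(J)$ allow at most one admissible function.
\item[(iii)] If an admissible function exists, then $D(-1)=0$.
\end{enumerate}
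\end{lemma}

\begin{proof}
(i) The three axioms give (c), (b) and (a), in this order. Conversely, let $m$
be admissible. For each $J\subseteq[n-1]$, give the value $\cDes=J$ to $m(J)$
elements of $\Des^{-1}(J)$, and the value $J\cup\{n\}$ to the others. By (c),
the fiber sizes are given by $m$. By (b), we can choose a bijection
$\cDes^{-1}(J)\to\cDes^{-1}(J+1)$ for every $J\subseteq[n]$; let $p$ be their
union. The last axiom holds by (a).

(ii) Induct on $\#J$, starting from $m(\varnothing)=0$. By (b) we may assume
that a nonempty $J$ contains $n$, and then
$m(J)=d(J\setminus\{n\})-m(J\setminus\{n\})$.

(iii) Since $([t]\cup\{n\})+1=[t+1]$, conditions (b) and (c) give
$d([t])=m([t])+m([t+1])$ for $0\le t\le n-1$. Hence $D(-1)$ telescopes to
$m(\varnothing)\pm m([n])=0$.
\end{proof}

\subsection{Tableaux whose descent set is an initial interval}

From here through Section~\ref{sec:proof}, $\TTT=\SYT(\lambda/\mu)$. In a
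standard tableau, the entries $i$ and $i+1$ are adjacent in a row, or adjacent
in a column, or one is strictly north and strictly east of the other.
Interchanging them gives a standard tableau in the third case only. In all
cases,
\begin{equation}\label{eq:east}
i\notin\Des(T)\iff i+1\text{ is strictly east of }i .
\end{equation}

The next lemma is a tableau version of the hook multiplicities found
in~\cite[\S3]{ARR} by the Littlewood--Richardson rule.

\begin{lemma}\label{lem:intervals}
If $\lambda/\mu$ contains a $2\times2$ square, then $D(x)=0$. Otherwise
$D(x)=x^b(1+x)^{k-1}$, with $b$ and $k$ as in Theorem~\ref{thm:formula}.
\end{lemma}

\begin{proof}
For $0\le t\le n$, the coefficient of $x^t$ in $(1+x)D(x)$ counts the tableaux
with $[t-1]\subseteq\Des(T)\subseteq[t]$. In these tableaux $1,\ldots,t$ move
strictly south and $t+1,\ldots,n$ move strictly east. Such a tableau is
determined by the set $S$ of cells containing $1,\ldots,t$, and
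\begin{itemize}
\item[$(*)$] $S$ contains every cell with a southern neighbor, and no cell with
a western neighbor.
\end{itemize}
Indeed, a violation of $(*)$ would put two entries $>t$ in one column, or two
entries $\le t$ in one row.

Conversely, let $S$ be a set of $t$ cells satisfying $(*)$. It has at most one
cell in each row, and its complement has at most one cell in each column. Fill
$S$ with $1,\ldots,t$ from north to south, and the complement with
$t+1,\ldots,n$ from west to east. The result is standard: of two adjacent cells
in a row the eastern one is outside $S$, and of two adjacent cells in a column
the northern one is in $S$. Thus $(1+x)D(x)=\sum_S x^{\#S}$, summed over the
sets $S$ satisfying $(*)$.

The northeastern cell of a $2\times2$ square has both a southern and a western
neighbor, so if there is such a square then the sum is empty. Otherwise each
component is a ribbon. Its southwestern end has neither neighbor, and each of
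its other cells has exactly one of the two. So $S$ consists of the $b$ forced
cells and any subset of the $k$ ends, and the sum is $x^b(1+x)^k$.
\end{proof}

\section{Fixed subspaces of cyclically adjacent transpositions}
\label{sec:subspaces}

In this section $n\ge2$. Let $s_i:=(i,i+1)$ for $i\in[n-1]$, and $s_n:=(n,1)$.

\subsection{Young's seminormal form}

Let $V$ be the $\QQ$-vector space with basis $\{v_T:T\in\SYT(\lambda/\mu)\}$.
Write $\ct_T(i)$ for the column number minus the row number of the entry $i$ in
$T$. We use one classical fact, due to Young for straight shapes; for skew
shapes see \cite{Ram} or \cite[\S3.2]{AH}. \emph{The formulas
\begin{equation}\label{eq:young}
s_i\,v_T=\alpha\,v_T+(1+\alpha)\,v_{s_iT},\qquad
\alpha=\frac{1}{\ct_T(i+1)-\ct_T(i)}\qquad(i\in[n-1])
\end{equation}
define an action of $\symm_n$ on $V$.} Here $s_iT$ is $T$ with $i$ and $i+1$
interchanged, and $v_{s_iT}:=0$ if $s_iT$ is not standard.

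Define
\[
X_i:=\{v\in V: s_iv=v\}\qquad(i\in[n]).
\]
The $n$-cycle $\gamma=(1,2,\ldots,n)$ conjugates $s_i$ to $s_{i+1}$, so
\begin{equation}\label{eq:rotate}
\gamma X_i=X_{i+1}\qquad(\text{subscripts modulo }n).
\end{equation}

\begin{lemma}\label{lem:basis}
There is a basis $\{u_T:T\in\SYT(\lambda/\mu)\}$ of $V$ such that
\[
X_i=\Span\{u_T: i\notin\Des(T)\}\qquad\text{for all }i\in[n-1].
\]
\end{lemma}

\begin{proof}
For fixed $i\in[n-1]$, formula \eqref{eq:young} splits $V$ into $s_i$-stable
lines and planes. If $i$ and $i+1$ share a row of $T$ then $s_iv_T=v_T$, and if
they share a column then $s_iv_T=-v_T$. Otherwise $v_T$ and $v_{s_iT}$ span a
stable plane. The values of $\alpha$ for $T$ and $s_iT$ are opposite, so on
this plane $s_i$ has trace $0$ and fixes exactly the line through
$v_T+v_{s_iT}$. Exactly one of $T$ and $s_iT$ has a descent at $i$. Therefore
\begin{equation}\label{eq:dim}
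\dim X_i=\#\{T:i\notin\Des(T)\}.
\end{equation}

Given $T$, cut the sequence $1,\ldots,n$ into blocks after each descent of $T$.
Let $C(T)$ be the set of standard tableaux obtained from $T$ by permuting
entries within blocks, and put
\[
u_T:=\sum_{U\in C(T)}v_U .
\]
By \eqref{eq:east}, the entries of each block move strictly east in $T$. So the
list of column numbers of $1,\ldots,n$ is lexicographically smaller for $T$
than for any other $U\in C(T)$. Hence the $u_T$ are unitriangular with respect
to the $v_T$, and form a basis.

If $i\notin\Des(T)$, then $i$ and $i+1$ belong to one block, so they lie in
different columns of every $U\in C(T)$. Either they share a row of $U$, and
$v_U\in X_i$; or $s_iU\in C(T)$, and $v_U+v_{s_iU}\in X_i$. Thus $u_T\in X_i$.
By \eqref{eq:dim}, these vectors $u_T$ span $X_i$.
\end{proof}

Sums and intersections of coordinate subspaces correspond to unions and
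intersections of sets of basis vectors. Applying $\gamma^c$ to the basis of
Lemma~\ref{lem:basis}, and using \eqref{eq:rotate}, we obtain the following.

\begin{corollary}\label{cor:distr}
For each $c\in[n]$, the subspaces $X_i$ with $i\ne c$ generate a distributive
lattice under sum and intersection.
\end{corollary}

\subsection{The numbers $r(J)$}

For subspaces $A,B\subseteq V$, denote the dimension of the image of $A$ in
$V/B$ by
\begin{equation}\label{eq:mod}
[A\mid B]:=\dim(A+B)-\dim B=\dim A-\dim(A\cap B).
\end{equation}
For $J\subseteq[n]$ let
\[
A_J:=\bigcap_{i\in[n]\setminus J}X_i,\qquad B_J:=\sum_{j\in J}X_j,
\]
where an empty intersection is $V$ and an empty sum is $0$. Definition
\eqref{eq:r} reads $r(J)=[A_J\mid B_J]$, and \eqref{eq:rotate} gives
\begin{equation}\label{eq:r-rotate}
r(J+1)=r(J).
\end{equation}
If $J\subseteq[n-1]$ then, by Lemma~\ref{lem:basis}, $A_{J\cup\{n\}}$ is
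spanned by the $u_T$ with $\Des(T)\subseteq J$, and $B_J$ by the $u_T$ with
$\Des(T)\not\supseteq J$. Hence
\begin{equation}\label{eq:d}
d(J)=[A_{J\cup\{n\}}\mid B_J].
\end{equation}

\begin{example}
For the shape $(2,2)$, the space $V$ is a plane, and $X_1=X_3$ and $X_2=X_4$
are two distinct lines. So $r(\{1,3\})=r(\{2,4\})=1$, and all other values of
$r$ are $0$. These two sets extend the two descent sets $\{1,3\}$ and $\{2\}$.
For the ribbon $(2,1)$, the $X_i$ are three distinct lines in a plane, and $r$
vanishes identically. In particular, the full family $X_1,\ldots,X_n$ need not
be distributive.
\end{example}

\begin{lemma}\label{lem:vanish}
For $1\le t\le n-1$ we have $r([t])=0$.
\end{lemma}

\begin{proof}
Let $\tau$ be the transposition $(1,t+1)$, and let $v\in A_{[t]}$. Then $v$ is
fixed by $s_{t+1},\ldots,s_n$. These generate all permutations of
$\{t+1,\ldots,n,1\}$, so $\tau v=v$. On the other hand, $w+s_jw\in X_j$ for
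every $w\in V$, so $s_jw\equiv-w\pmod{B_{[t]}}$ for all $j\in[t]$. As $\tau$ is
a product of an odd number of factors from $s_1,\ldots,s_t$, we get
$\tau v\equiv-v\pmod{B_{[t]}}$. Thus $2v\in B_{[t]}$, and so
$A_{[t]}\subseteq B_{[t]}$.
\end{proof}

\subsection{The defect}

The next proposition is the main step.

\begin{proposition}\label{prop:defect}
For $J\subseteq[n-1]$, the number $d(J)-r(J)-r(J\cup\{n\})$ depends only on
$\#J$.
\end{proposition}

\begin{proof}
We let every $c\in[n]$ play the role of $n$. For $J\subseteq[n]$ and
$c\in[n]\setminus J$, put $K:=J\cup\{c\}$ and
\[
\delta(J,K):=[A_K\mid B_J]-r(J)-r(K).
\]
By \eqref{eq:d}, it suffices to show that $\delta(J,K)$ depends only on $\#J$.

Write $A=A_K$, $B=B_J$ and $X=X_c$. Then $A_J=A\cap X$ and $B_K=B+X$, so
\[
\delta(J,K)=[A\mid B]-[A\cap X\mid B]-[A\mid B+X].
\]
Expand all three terms by the first expression in \eqref{eq:mod}, and then all
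three by the second. Using $\dim Y+\dim Z=\dim(Y+Z)+\dim(Y\cap Z)$, we get,
respectively,
\begin{align}
\delta(J,K)&=\dim\bigl((A+B)\cap(X+B)\bigr)-\dim\bigl((A\cap X)+B\bigr),
\label{eq:first}\\
\delta(J,K)&=\dim\bigl(A\cap(B+X)\bigr)-\dim\bigl((A\cap B)+(A\cap X)\bigr).
\label{eq:second}
\end{align}
Neither $A$ nor $B$ involves $X_c$, so Corollary~\ref{cor:distr} gives
\[
A+B=\bigcap_{i\notin K}(X_i+B)\qquad\text{and}\qquad
A\cap B=\sum_{j\in J}(A\cap X_j).
\]
Substituting these into \eqref{eq:first} and \eqref{eq:second} yields
\begin{align*}
\delta(J,K)&=\dim\bigcap_{i\notin J}(X_i+B_J)-\dim(A_J+B_J),\\
\delta(J,K)&=\dim(A_K\cap B_K)-\dim\sum_{j\in K}(A_K\cap X_j).
\end{align*}
The first expression is a function $f(J)$ of $J$ alone, and the second is a
function $g(K)$ of $K$ alone. If $J'$ is obtained from $J$ by exchanging one
element for another, then $f(J)=g(J\cup J')=f(J')$. Any two subsets of the same
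size are linked by such exchanges, so $f(J)$ depends only on $\#J$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:formula}}
\label{sec:proof}

\begin{proof}
The fiber sizes are unique by Lemma~\ref{lem:fibers}(i) and (ii). If
$\lambda/\mu$ is a connected ribbon, then $D(x)=x^b$ by
Lemma~\ref{lem:intervals}. So $D(-1)\ne0$, and by Lemma~\ref{lem:fibers}(i) and
(iii) there is no cyclic extension.

Suppose that $\lambda/\mu$ is not a connected ribbon; in particular $n\ge2$. By
Lemma~\ref{lem:intervals},
\[
\sum_t a_tx^t:=\frac{xD(x)}{1+x}
\]
equals $0$ if the shape contains a $2\times2$ square, and otherwise equals
$x^{b+1}(1+x)^{k-2}$ with $k\ge2$. In both cases the $a_t$ are nonnegative
integers. Since $D(x)$ has no terms of degree above $n-1$, they satisfy
\begin{equation}\label{eq:a}
a_0=a_n=0,\qquad a_t+a_{t+1}=d([t])\quad(0\le t\le n-1).
\end{equation}
Define
\[
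m(\varnothing)=m([n]):=0,\qquad
m(J):=r(J)+a_{\#J}\quad(\varnothing\subsetneq J\subsetneq[n]).
\]
By Lemma~\ref{lem:fibers}, both theorems follow once $m$ is shown to be
admissible. Its values are nonnegative integers, (a) holds by definition, and
(b) holds by \eqref{eq:r-rotate}.

For (c), consider $e(J):=d(J)-m(J)-m(J\cup\{n\})$, where $J\subseteq[n-1]$.
This number depends only on $t=\#J$: for $1\le t\le n-2$ by
Proposition~\ref{prop:defect}, and for $t=0$ or $t=n-1$ because there is only
one such $J$. So we may take $J=[t]$. By Lemma~\ref{lem:vanish} and
\eqref{eq:a}, we have $m([j])=a_j$ for all $0\le j\le n$. By (b), we have
$m([t]\cup\{n\})=m([t+1])$. Therefore
\[
e([t])=d([t])-a_t-a_{t+1}=0. \qedhere
\]
\end{proof}

\section{Cyclic descents of permutations}\label{sec:perm}

Put $\yy^J:=\prod_{j\in J}y_j$ and $f^\lambda:=\#\SYT(\lambda)$. Let
$(1^j)\oplus(n-j)$ be the disconnected shape formed by a column of $j$ cells
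lying southwest of a row of $n-j$ cells. A \emph{hook} is a partition of the
form $(n-j,1^j)$.

\begin{corollary}[{\cite[Theorem 1.2]{ARR}}]
For $n\ge2$, with Cellini's cyclic descent set on the left and arbitrary cyclic
extensions on the right,
\[
\sum_{\pi\in\symm_n}\yy^{\cDes(\pi)}
=\sum_{\substack{\lambda\vdash n\\ \text{not a hook}}}f^\lambda
\sum_{T\in\SYT(\lambda)}\yy^{\cDes(T)}
+\sum_{j=1}^{n-1}\binom{n-2}{j-1}
\sum_{T\in\SYT((1^j)\oplus(n-j))}\yy^{\cDes(T)}.
\]
\end{corollary}

\begin{proof}
Each side enumerates a cyclic extension on a finite set; on the right, this set
is a disjoint union of copies of sets of tableaux. By Lemma~\ref{lem:fibers},
it suffices to prove the identity with $\Des$ in place of $\cDes$. The
Robinson--Schensted correspondence \cite[\S7.23]{EC2} gives
\[
\sum_{\pi\in\symm_n}\yy^{\Des(\pi)}
=\sum_{\lambda\vdash n}f^\lambda\sum_{T\in\SYT(\lambda)}\yy^{\Des(T)},
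\]
so only the hooks need attention. Let $E_j$ be the sum of $\yy^J$ over the
$j$-subsets $J$ of $[n-1]$. In the shapes $(n-j,1^j)$ and $(1^j)\oplus(n-j)$, a
tableau is determined by its $j$ entries below the top row, and $i$ is a
descent exactly when $i+1$ is one of them. The descent enumerators of these
shapes are therefore $E_j$ and $E_{j-1}+E_j$, respectively. Pascal's rule
finishes the proof:
\[
\sum_{j=0}^{n-1}\binom{n-1}{j}E_j
=\sum_{j=1}^{n-1}\binom{n-2}{j-1}(E_{j-1}+E_j). \qedhere
\]
\end{proof}

\section{Remarks and questions}\label{sec:remarks}

Nothing in this section is used in the proofs above.

\subsection{Distributive families of subspaces}

The number in \eqref{eq:first} and \eqref{eq:second} is the usual measure of
the failure of the triple $A,B,X$ to be distributive. Testing a family through
such triples, when its proper subfamilies are already distributive, is an idea
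going back to J\'onsson~\cite{Jonsson} and familiar from the theory of Koszul
algebras \cite[Chapter 1]{PP}. Proposition~\ref{prop:defect} is a numerical
version of this idea. Distributivity also underlies VandeBogert's treatment of
ordinary ribbon Schur functors~\cite{VandeBogert}. Bases with the property in
Lemma~\ref{lem:basis} are known from Kazhdan--Lusztig theory~\cite{KL}; see
also Solomon's decomposition of the group algebra~\cite{Solomon}.

\subsection{Toric Specht modules}

For $\varnothing\subsetneq J\subsetneq[n]$, the space $A_J$ is the image of the
symmetrizer of the group $\langle s_i:i\notin J\rangle$, and $B_J$ is the
kernel of the antisymmetrizer of $\langle s_j:j\in J\rangle$. So $r(J)$ is the
rank on $V$ of the Young symmetrizer of the cylindric ribbon attached to $J$
in~\cite[\S3]{ARR}. Postnikov~\cite{Postnikov} conjectured, and
Pawlowski~\cite[Theorem 7.8]{Pawlowski} proved, that the Specht modules of
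toric shapes are described by toric Schur polynomials. This explains why the
ranks in Theorem~\ref{thm:formula} agree with the Gromov--Witten invariants
of~\cite{ARR}. Likewise, the two summands of $m(J)$ match the two parts of the
expansion of affine ribbon Schur functions given there.

\subsection{Explicit extensions}

Like the proof in~\cite{ARR}, and unlike Huang's, our proof makes arbitrary
choices in passing from fiber sizes to the pair $(\cDes,p)$. On the other hand,
the space $V$ carries a natural rotation $\gamma$.

\begin{problem}
For a shape containing a $2\times2$ square, find an explicit basis of $V$ in
which all of $X_1,\ldots,X_n$ are coordinate subspaces, and which $\gamma$
permutes up to scalars. Does such a basis recover the map $\cDes$
of~\cite{Huang}?
\end{problem}

\end{document}
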